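\documentclass[12pt]{article}
\usepackage{amsmath,amsthm,amssymb}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb{R}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\e}{\varepsilon}
\newcommand{\vp}{\varphi}

\begin{document}
\title{Exact life span and asymptotic behaviour of solutions of the very fast diffusion equation}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let $n\ge3$, $0<m\le(n-2)/n$ and $0\le u_0\in L^1_{loc}(\R^n)$. We prove a variational formula which gives exactly the extinction time of the solution of $u_t=\Delta u^m$, $u(x,0)=u_0(x)$, and the time at which each of its singularities disappears. This determines all pairs $(u_0,T)$ for which a positive classical solution exists in $\R^n\times(0,T)$, and shows that the extinction time raised to the power $1/(1-m)$ obeys the triangle inequality. We find the best constant in the growth condition of S.Y.~Hsu for existence, both for the lower and for the upper limit. For every $q<2/(1-m)$ we give necessary and sufficient conditions on $u_0$ for convergence as $t\to\infty$ to the self-similar solution with initial value $A|x|^{-q}$, in $L^1_{loc}$, locally uniformly, and in relative error uniformly on $\R^n$.
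\end{abstract}

\section{Introduction}

The fast diffusion equation
\begin{equation}\label{fde}
u_t=\Delta u^m
\end{equation}
describes diffusion in plasmas and, when $m=(n-2)/(n+2)$, the Yamabe flow of a conformally flat metric; see \cite{DK}, \cite{V}. Throughout the paper
\[
n\ge3,\qquad 0<m\le\frac{n-2}{n},\qquad p=\frac1{1-m},
\]
so that $2<2p\le n$ and $mp=p-1$. Herrero and Pierre \cite{HP} constructed a distribution solution $u(\cdot,t)=S_tu_0$ for every $0\le u_0\in L^1_{loc}(\R^n)$. In our range of $m$ this solution may remain unbounded, and it may vanish after a finite time. Hence the problem
\begin{equation}\label{ivp}
u_t=\Delta u^m,\ u>0\ \text{ in }\R^n\times(0,T),\qquad u(\cdot,t)\to u_0\ \text{ in }L^1_{loc}(\R^n)\text{ as }t\to0
\end{equation}
need not have a classical solution. Put
\[
\M_f(R)=R^{2p-n}\int_{|x|<R}f\,dx .
\]
Hsu \cite[Theorems 1.1, 1.2]{Hs} proved that \eqref{ivp} has a unique classical solution if $u_0\in L^\ell_{loc}$ for some $\ell>n/(2p)$ and
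\begin{equation}\label{hsu}
\liminf_{R\to\infty}\M_{u_0}(R)\ge C_1T^p,
\end{equation}
where $C_1$ is a non-explicit constant coming from the estimates of Bonforte and Vazquez \cite{BV}. Theorem 1.3 of \cite{Hs} gives locally uniform convergence of the rescaled solution to a self-similar one when $2p<n$, $q<n/\ell$, and $u_0$ is asymptotic to $A|x|^{-q}$ up to a perturbation in $L^1\cap L^\ell$. The equation in \cite{Hs} has a factor $(n-1)/m$, which we have absorbed in $t$.

For $2p<n$ the extinction time is known to be bounded above in terms of the norm of $u_0$ in $L^{n/2p}$ \cite{BC} or in weak $L^{n/2p}$ \cite{V}, and below in terms of a Morrey norm \cite{BV}. It is not determined by the tail of $u_0$ \cite{DS}. Singularities that disappear after a waiting time are studied in \cite{V}. Recent results on smoothing and extinction in Lebesgue and Marcinkiewicz spaces are in \cite{BPQ}. For $m<0$, conditions like \eqref{hsu} go back to \cite{DP}.

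In this paper we replace these estimates by an identity. For a smooth function $\vp(x,s)$ with $\vp_s\ge0$ let
\[
E_t(\vp)=(1-m)m^{p-1}\int_0^t\!\!\int\frac{(-\Delta\vp)_+^p}{\vp_s^{\,p-1}}\,dx\,ds,
\]
where $0/0=0$ and $a/0=\infty$ for $a>0$. For an open set $\Omega$ let $\mathcal A(\Omega)$ consist of all $0\not\equiv\vp\in C_c^\infty(\Omega\times[0,1])$ with $\vp\ge0$, $\vp_s\ge0$ and $E_1(\vp)<\infty$. For a nonnegative function or Radon measure $f$ define
\begin{equation}\label{Lambda}
\Lambda_\Omega(f)=\sup_{\vp\in\mathcal A(\Omega)}\frac{\int f\vp(x,0)\,dx}{E_1(\vp)}\in[0,\infty],\qquad\Lambda=\Lambda_{\R^n}.
\end{equation}
Our results are as follows.

\begin{thm}\label{main}
Let $0\le u_0\in L^1_{loc}(\R^n)$, $u(\cdot,t)=S_tu_0$, and
\[
T(u_0)=\Lambda(u_0)^{1-m},\qquad\tau(x)=\lim_{r\to0}\Lambda_{B_r(x)}(u_0)^{1-m}.
\]
\begin{enumerate}
\item[(i)] For $t>0$, $u(\cdot,t)\equiv0$ if and only if $t\ge T(u_0)$.
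\item[(ii)] $u$ is smooth and positive in the open set $\{\tau(x)<t<T(u_0)\}$. If $0<t<\tau(x)$, then $u(\cdot,t)$ is essentially unbounded in every neighbourhood of $x$.
\item[(iii)] For $0<T\le\infty$, \eqref{ivp} has a classical solution if and only if $\tau\equiv0$ and $T\le T(u_0)$. This solution is unique and satisfies $u_t\le pu/t$.
\end{enumerate}
Moreover $\tau\equiv0$ if $u_0\in L^\ell_{loc}$ with $\ell\ge n/(2p)$ and $\ell>1$.
\end{thm}

\begin{cor}\label{triangle}
$T(f+g)^p\le T(f)^p+T(g)^p$ for all $0\le f,g\in L^1_{loc}(\R^n)$. Averaging the initial value over rotations or translations never increases the extinction time.
\end{cor}

Let $\omega_n$ be the area of the unit sphere, $\sigma$ the uniform probability measure on it, and $\mathrm B$ the Beta function.

\begin{thm}\label{best}
Let $m<(n-2)/n$ and
\[
K_*=\frac{\omega_n\,(2m(n-2p))^p}{n-2p},\qquad K^*=\frac1{\Lambda(\sigma)}\in(0,\infty).
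\]
Then for every $0\le u_0\in L^1_{loc}(\R^n)$ and $0<R_1<R_2$,
\begin{gather}
\int_{R_1}^{R_2}\M_{u_0}(R)\frac{dR}R\le\Big(K_*\log\frac{R_2}{R_1}+C(n,m)\Big)T(u_0)^p,\label{log}\\
\sup_{R>0}\M_{u_0}(R)\le K^*\,T(u_0)^p.\label{sup}
\end{gather}
Hence, if $\tau\equiv0$, \eqref{ivp} has a classical solution provided that
\[
\liminf_{R\to\infty}\M_{u_0}(R)\ge K_*T^p\qquad\text{or}\qquad\limsup_{R\to\infty}\M_{u_0}(R)\ge K^*T^p.
\]
Neither constant can be lowered, even for smooth bounded $u_0$. For $m=(n-2)/(n+2)$,
\begin{equation}\label{yam}
K^*=\frac{\omega_n}2\,\mathrm B\Big(\frac12,\frac n4\Big)\left(\frac{2(n-2)}{\mathrm B(\frac12,\frac n{n+2})}\right)^{\frac{n+2}4}.
\end{equation}
If instead $m=(n-2)/n$, then $T(u_0)=\infty$ for all $u_0\not\equiv0$.
\end{thm}

In the normalisation of \cite{Hs} the best value of $C_1$ is therefore $((n-1)/m)^pK_*$. The last assertion of the theorem is classical and is included for completeness.

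For a ball $B$ and a function $h\in L^1(B)$ of any sign, let
\begin{align*}
\langle h\rangle_B&=\sup\Big\{\Big|\int h\xi\,dx\Big|:\ \xi\in C_c^\infty(B),\ \|\xi\|_\infty+\|\Delta\xi\|_p\le1\Big\},\\
[h]_B&=\sup\Big\{\Big|\int h|\xi|^p\,dx\Big|:\ \xi\in C_c^\infty(B),\ \|\Delta\xi\|_p\le1\Big\}.
\end{align*}
For $A>0$ and $q<2p$ let $\psi(\cdot,t)=S_t(A|x|^{-q})$ be the self-similar solution of \cite{Hs}, and put
\[
\beta=\frac1{2-q(1-m)},\quad\alpha=q\beta,\quad\rho(x,t)=t^{\frac12}(|x|+t^\beta)^{\frac q{2p}}.
\]

\begin{thm}\label{asym}
Let $0\le u_0\in L^1_{loc}(\R^n)$, $u(\cdot,t)=S_tu_0$, $v(x,t)=t^\alpha u(t^\beta x,t)$ and $h=u_0-A|x|^{-q}$. As $t\to\infty$,
\begin{enumerate}
\item[(a)] $v(\cdot,t)\to\psi(\cdot,1)$ in $L^1_{loc}$ if and only if $\langle\lambda^qh(\lambda\,\cdot)\rangle_{B_1}\to0$ as $\lambda\to\infty$;
\item[(b)] $v(\cdot,t)\to\psi(\cdot,1)$ locally uniformly if and only if $[h]_{B_R}=o(R^{2p-q})$ as $R\to\infty$;
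\item[(c)] $u(\cdot,t)/\psi(\cdot,t)\to1$ uniformly on $\R^n$ if and only if $\sup_x[h]_{B_{\rho(x,t)}(x)}=o(t^p)$.
\end{enumerate}
\end{thm}

\begin{cor}\label{examples}
(i) Let $m<(n-2)/n$. Suppose that for every $\e>0$ there is $k_\e\in L^{n/2p}(\R^n)$ with $|h|\le\e|x|^{-q}+k_\e$. Then $u/\psi\to1$ uniformly on $\R^n$. This is the case under the hypotheses of \cite[Theorem 1.3]{Hs}.

(ii) Suppose $\int_{B_R}u_0^\ell\,dx=O(R^{n-q\ell})$ as $R\to\infty$ for some $\ell>n/(2p)$. Then $v(\cdot,t)\to\psi(\cdot,1)$ locally uniformly if and only if $\lambda^qu_0(\lambda x)\to A|x|^{-q}$ in distributions.
\end{cor}

Part (ii) covers oscillating data such as $A|x|^{-q}(1+\sin x_1)$. Criteria in terms of averages of the data are known for the porous medium equation \cite{AR}. We make no assertion about boundedness at the instant $t=\tau(x)$, and we have a closed form for $K^*$ only in the case \eqref{yam}.

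The main tool is a duality formula which expresses the Green potential of the solution as a supremum of affine functions of the initial value. Criteria obtained from Young's inequality and convex duality go back to Baras and Pierre \cite{BP} for semilinear equations. The functional $E_t$ is an action of the kind studied by Huesmann and Trevisan \cite{HT}, who relate its dual problem to the porous medium equation and suggest a similar link with fast diffusion. The relevance of $W^{2,p}$ to the initial data of \eqref{fde} was found by Pierre \cite{P}.

Section 2 contains the duality formula and the proof of Theorem~\ref{main}. The best constants are found in Section 3. In Section 4 we identify the topologies in which the solution depends continuously on the data, and deduce Theorem~\ref{asym}.

We write $B_r(x)$ for an open ball, $B_r=B_r(0)$, $u(t)=u(\cdot,t)$, $f(E)=\int_Ef\,dx$ and $\|\xi\|_{L^p(f)}^p=\int f|\xi|^p\,dx$. We fix $\zeta\in C_c^\infty(B_2)$ with $0\le\zeta\le1$ and $\zeta=1$ in $B_1$, and set $\zeta_R=\zeta(\cdot/R)$. Initial values are always nonnegative. Uniform convergence is meant in the $L^\infty$ sense.

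\section{Existence and life span of solutions}

We begin by recalling the construction of $S_t$, following the method of \cite{HP}. Let $u,v$ be positive solutions of \eqref{fde}, smooth in $B_{4R}\times[0,T]$, and let $z=(u-v)_+$; we also allow $v\equiv0$. By Kato's inequality $z_t\le\Delta(u^m-v^m)_+$, and $(u^m-v^m)_+\le z^m$. Testing with $\eta=\zeta_R^{2p}$, for which $|\Delta\eta|\le CR^{-2}\eta^m$, and using H\"older's inequality, we get
\begin{equation}\label{hp1}
\int_{B_R}z(t)\le C\int_{B_{2R}}z(0)+Ct^pR^{n-2p}.
\end{equation}
For $R\ge1$ the Laplacian of $\zeta_R(1+|x|^2)^{(2-n)/2}$ is at most $CR^{-n}$. Testing with this function and using \eqref{hp1} on $B_{2R}$ gives
\begin{equation}\label{hp2}
\int_{B_R}\frac{z(t)}{(1+|x|^2)^{\frac{n-2}2}}\le\int_{B_{2R}}z(0)+Ct\Big(\int_{B_{4R}}z(0)+t^pR^{-2p}\Big)^m .
\end{equation}
Hence any smooth positive solutions in $B_{R_j}\times[0,T]$, $R_j\to\infty$, whose initial values tend to $f$ in $L^1_{loc}$, converge in $C([0,T];L^1_{loc})$ to a limit that depends only on $f$. This limit is $S_tf$. Both inequalities pass to the limit, so $S_t$ is an order preserving semigroup, continuous in $L^1_{loc}$, which respects the scalings of \eqref{fde}. A classical solution $u$ of \eqref{ivp} satisfies $u(t+s)=S_tu(s)$, and letting $s\to0$ gives $u(t)=S_tu_0$. Since $\lambda S_tf=S_{\lambda^{1-m}t}(\lambda f)\ge S_{\lambda^{1-m}t}f$ for $\lambda\ge1$,
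\begin{equation}\label{ab}
t\mapsto t^{-p}S_tf\quad\text{is nonincreasing.}
\end{equation}

For a ball $B$ let $S^B_t$ be the semigroup of the Dirichlet problem with zero boundary values. We use the following standard facts (cf.\ \cite{BC}, \cite{V2}). It is an order preserving contraction semigroup on the nonnegative functions of $L^1(B)$, continuous in $t$. For $f\in C_c^\infty(B)$, $S_t^Bf$ is the decreasing limit as $\e\to0$ of the solutions $v_\e\in C^\infty(\overline B\times[0,\infty))$ with initial value $f+\e$ and boundary value $\e$. By comparison $S_t^Bf$ increases with $B$. It obeys \eqref{hp1} and \eqref{hp2} on balls inside $B$. Thus $S_t^{B_R}f\uparrow S_tf$ as $R\to\infty$, and $S_t^Bf\le S_tf$.

\begin{lem}\label{pos}
Let $u(t)=S_tf$.
\begin{enumerate}
\item[(a)] If $u(t)\le N$ in $B_{2R}$, then $u(t)^m\ge c\int_{B_R}u(t)$ a.e.\ in $B_R$, with $c=c(n,m,R,N,t)>0$.
\item[(b)] If $u(t_0)\not\equiv0$, then $u$ has a positive lower bound on each compact subset of $\R^n\times(0,t_0]$. It is smooth in each open subset of $\R^n\times(0,t_0)$ where it is locally bounded.
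\end{enumerate}
\end{lem}

\begin{proof}
By \eqref{ab}, $\Delta u(t)^m\le pu(t)/t\le pN^{1-m}t^{-1}u(t)^m$ in distributions in $B_{2R}$. Apply the weak Harnack inequality \cite[Theorem 8.18]{GT} to the mollifications of $u(t)^m$ and use $u^m\ge N^{m-1}u$. This proves (a).

Let $f_k=\min(f,k)$. Then $S_tf_k\le k$ increases to $u(t)$, so $S_{t_0}f_k\not\equiv0$ for large $k$. The lower bound follows from (a) and \eqref{ab}. For such $k$, $S_tf_k$ is the limit of the classical solutions whose data are mollifications of $f_k$ plus $1/j$. These are at most $k+1$, and by the same argument they are locally bounded below, uniformly for large $j$. By the interior estimates for uniformly parabolic equations \cite{LSU}, $S_tf_k$ is smooth for $0<t<t_0$. Where $u$ is locally bounded, the same estimates allow us to let $k\to\infty$.
\end{proof}

\begin{lem}\label{loc}
Let $B=B_r(x_0)$ and $0\le g\le f$, with $g=f$ in $B_{r/2}(x_0)$. Let $u(t)=S_tf$ and $v(t)=S_t^Bg$. Then a.e.\ in $B_{r/8}(x_0)$,
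\begin{equation}\label{loc1}
0\le\int_0^t(u^m-v^m)\,ds\le Ct^pr^{2-2p}.
\end{equation}
If $v(t_1)\equiv0$ and $t>t_1$, then a.e.\ in $B_{r/8}(x_0)$,
\begin{equation}\label{loc2}
u(t)\le C\Big(\frac t{t-t_1}\Big)^{\frac1m}\Big(\frac t{r^2}\Big)^p .
\end{equation}
\end{lem}

\begin{proof}
The integral $Z$ in \eqref{loc1} satisfies $\Delta Z=u(t)-v(t)\ge0$ in $B_{r/2}(x_0)$. By \eqref{hp1} and Jensen's inequality its mean over $B_{r/4}(x_0)$ is at most $Ct(t^pr^{-2p})^m$. The mean value inequality gives \eqref{loc1}. If $v(t_1)\equiv0$, then by \eqref{ab},
\[
Z\ge\int_{t_1}^tu^m\,ds\ge u(t)^m\int_{t_1}^t(s/t)^{p-1}ds\ge\frac{t-t_1}p\,u(t)^m,
\]
and \eqref{loc2} follows.
\end{proof}

We will use Young's inequality in the form
\begin{equation}\label{young}
bz^m-az\le(1-m)m^{p-1}\frac{b_+^p}{a^{p-1}}\qquad\forall a,z\ge0,\ b\in\R.
\end{equation}
Equality holds when $b\ge0$, $z>0$ and $a=mz^{m-1}b$.

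Let $B$ be a ball, $0\le\nu\in C_c^\infty(B)$, $\nu\not\equiv0$, and let $\phi>0$ solve $-\Delta\phi=\nu$ in $B$, $\phi=0$ on $\partial B$. Let $\mathcal D_t$ be the set of $\vp\in C^\infty(\overline B\times[0,t])$ such that
\[
\vp=0\text{ on }\partial B\times[0,t],\quad\Delta\vp\le0,\quad\vp_s\ge0,\quad\vp(t)=\phi,\quad E_t(\vp)<\infty .
\]
Every $\vp\in\mathcal D_t$ satisfies $0\le\vp\le\phi$.

\begin{lem}\label{dual}
For $0\le f\in L^1(B)$ let $Y_f(t)=\int_B\phi\,S_t^Bf$. Then for $t>0$,
\begin{equation}\label{duality}
Y_f(t)=\sup_{\vp\in\mathcal D_t}\Big\{\int_Bf\vp(0)-E_t(\vp)\Big\},
\end{equation}
and
\begin{equation}\label{Y}
Y_f(t)=\int_Bf\phi-\int_0^t\!\!\int_B\nu\,(S_s^Bf)^m\,dx\,ds .
\end{equation}
\end{lem}

\begin{proof}
All terms are continuous in $f\in L^1(B)$, so we may take $f\in C_c^\infty(B)$. Let $v=v_\e$. If $\vp$ is smooth and vanishes on $\partial B$, and $w=-\Delta\vp$, then Green's identity gives
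\begin{equation}\label{green}
\int_B(v(t)-\e)\vp(t)=\int_Bf\vp(0)-\int_0^t\!\!\int_B(v^mw-v\vp_s)+\int_0^t\!\!\int_B(\e^mw-\e\vp_s).
\end{equation}
Taking $\vp\equiv\phi$ and letting $\e\to0$ gives \eqref{Y}. Taking a fixed $\vp\in\mathcal D_t$, using \eqref{young} and letting $\e\to0$ gives the inequality $\ge$ in \eqref{duality}.

For the converse, fix $\e$ and put $a=mv^{m-1}$, which is smooth and positive in $\overline B\times[0,t]$. Solve the backward problem
\[
w_s+\Delta(aw)=0\text{ in }B\times(0,t),\qquad w=0\text{ on }\partial B,\qquad w(t)=\nu .
\]
Since $\nu$ has compact support, $w$ is smooth up to the boundary. By the maximum principle $w\ge0$. Define $\vp$ by $-\Delta\vp=w$ in $B$, $\vp=0$ on $\partial B$. Then $\vp_s=aw\ge0$, so equality holds in \eqref{young}. Hence $\vp\in\mathcal D_t$ and
\[
\int_0^t\!\!\int_B(v^mw-v\vp_s)=E_t(\vp).
\]
Since $0\le\vp\le\phi$, a comparison of normal derivatives gives $\int_Bw(s)\le\int_B\nu$. So the last term of \eqref{green} is at most $\e^mt\int_B\nu$. Therefore $\int_B(v_\e(t)-\e)\phi$ exceeds the supremum in \eqref{duality} by at most this amount. Let $\e\to0$.
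\end{proof}

\begin{lem}\label{dirichlet}
For $0\le f\in L^1(B)$ and $t>0$, $S_t^Bf\equiv0$ if and only if $\Lambda_B(f)\le t^p$.
\end{lem}

\begin{proof}
Note that $E_t(\vp(x,s/t))=t^pE_1(\vp)$. If $S_t^Bf\equiv0$ and $\vp\in\mathcal A(B)$, we test the equation with $\vp(x,s/t)$. By \eqref{young}, $\int f\vp(0)\le t^pE_1(\vp)$.

Conversely let $\Lambda_B(f)\le t^p$ and $\vp\in\mathcal D_t$. Choose a smooth convex function $\Gamma$ which vanishes on $(-\infty,\delta]$ and satisfies $0\le\Gamma'\le1$, $\Gamma(z)\ge z-2\delta$. Then $\Gamma(\vp)$ has compact support in $B\times[0,t]$, and
\[
-\Delta\Gamma(\vp)\le-\Gamma'(\vp)\Delta\vp,\qquad\Gamma(\vp)_s=\Gamma'(\vp)\vp_s .
\]
Hence $\int f\,\Gamma(\vp(0))\le E_t(\Gamma(\vp))\le E_t(\vp)$. Letting $\delta\to0$ we see that the supremum in \eqref{duality} is nonpositive. Since $\phi>0$, $S_t^Bf\equiv0$.
\end{proof}

We also need an upper estimate for $\Lambda$. By the H\"older, Sobolev and Calder\'on--Zygmund inequalities,
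\begin{equation}\label{sob}
[h]_{B_r(x)}\le Cr^{2p-n/\ell}\|h\|_{L^\ell(B_r(x))}\qquad\text{if }\ n/(2p)\le\ell\le\infty,\ \ell>1 .
\end{equation}
The potential estimate \eqref{mv} in the next proof is due to Maz'ya and Verbitsky \cite{MV} (see also \cite{KV}). We prove the local form that we use.

\begin{lem}\label{trace}
$\Lambda_{B_r(x)}(f)\le C(n,m)\,[f]_{B_{2r}(x)}$.
\end{lem}

\begin{proof}
Both sides are unchanged under $f\mapsto\lambda^{2p}f(\lambda\,\cdot)$, $r\mapsto r/\lambda$. So we may assume $x=0$, $r=1$, $[f]_{B_2}\le1$, and $f=0$ outside $B_1$. Let $I$ be the Newtonian potential and $W=If$. Note that $1/m$ is the exponent conjugate to $p$. We claim that
\begin{equation}\label{mv}
I(W^{1/m}\chi_{B_1})\le CW\quad\text{in }B_1 .
\end{equation}
Using cut-off functions for $\xi$ we get $f(B_s(x))\le Cs^{n-2p}$ for all $x\in B_1$, $s>0$. For $0\le k\in C_c^\infty(B_1)$ we have $\|\Delta(\zeta Ik)\|_p\le C\|k\|_p$. So for every Borel set $E$,
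\[
\int k\,I(f\chi_E)=\int_Ef\,Ik\le Cf(E)^m\|k\|_p .
\]
By duality, $\int_{B_1}(I(f\chi_E))^{1/m}\le Cf(E)$.

Fix $x\in B_1$ with $W(x)<\infty$ and let $H(s)=\int_s^\infty f(B_\varrho(x))\varrho^{1-n}d\varrho$. Then $H(0)=cW(x)$ and $H(s)\le Cs^{2-2p}$, that is, $s^2H^{\frac1m-1}\le C$. In $B_s(x)$ we have $W\le I(f\chi_{B_{2s}(x)})+CH(s)$. Therefore
\begin{align*}
I(W^{1/m}\chi_{B_1})(x)&=c\int_0^\infty s^{1-n}\int_{B_s(x)\cap B_1}W^{1/m}\,dy\,ds\\
&\le C\int_0^\infty s^{1-n}f(B_{2s}(x))\,ds+C\int_0^\infty sH^{1/m}\,ds .
\end{align*}
The first term is a multiple of $W(x)$. Integrating by parts, the last integral equals $\frac1{2m}\int_0^\infty s^2H^{\frac1m-1}(-H')\,ds\le CH(0)$. This proves \eqref{mv}.

By \eqref{mv}, $V=W+I(W^{1/m}\chi_{B_1})$ satisfies $-\Delta V\ge f+cV^{1/m}$ in $B_1$. For $\vp\in\mathcal A(B_1)$ put $F(s)=\int V(-\Delta\vp(s))$ and $z=(1-s)^pV^{1/m}$. Then $F'\ge c\int V^{1/m}\vp_s$, and by \eqref{young},
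\[
\int f\vp(0)\le F(0)=-\int_0^1\big((1-s)^pF\big)'ds\le\int_0^1\!\!\int\big(pz^m(-\Delta\vp)-cz\vp_s\big)\le CE_1(\vp).\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
We have $S_t^{B_R}u_0\uparrow u(t)$ and $\Lambda_{B_R}(u_0)\uparrow\Lambda(u_0)$. Hence (i) follows from Lemma~\ref{dirichlet}.

Since $\tau\le\Lambda_{B_r(x)}(u_0)^{1-m}$ in $B_r(x)$, $\tau$ is upper semicontinuous. If $t>\tau(x)$, there are $r>0$ and $0<t_1<t$ with $\Lambda_{B_r(x)}(u_0)\le t_1^p$. By Lemma~\ref{dirichlet} and \eqref{loc2}, $u$ is bounded near $(x,t)$. If also $t<T(u_0)$, then $u$ is smooth and positive near $(x,t)$ by (i) and Lemma~\ref{pos}.

Suppose now that $t>0$ and $u(t)\le N$ near $x$. For $B=B_r(x)$ with $r$ small we have $S_t^Bu_0\le N$, so $\Lambda_B(S_t^Bu_0)\le CNr^{2p}$ by Lemma~\ref{trace} and \eqref{sob}. By Lemma~\ref{dirichlet} and the semigroup property,
\[
\Lambda_B(u_0)^{1-m}\le t+CN^{1-m}r^2 .
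\]
Letting $r\to0$ gives $\tau(x)\le t$. This proves (ii).

Any classical solution of \eqref{ivp} equals $S_tu_0$. So (iii) follows from (i), (ii) and \eqref{ab}. The last assertion follows from Lemma~\ref{trace} and \eqref{sob}.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{triangle}]
By \eqref{Lambda}, $\Lambda$ is a supremum of linear functionals, and it is invariant under rigid motions. Hence it is subadditive and does not increase under such averaging.
\end{proof}

For the same reason $\Lambda$ is monotone and lower semicontinuous under vague convergence of measures. It is also invariant under $f\mapsto\lambda^{2p}f(\lambda\,\cdot)$. When $2p<n$, Lemma~\ref{trace} and \eqref{sob} give the estimate of \cite{BC},
\begin{equation}\label{bc}
\Lambda(f)\le C\|f\|_{L^{n/2p}(\R^n)} .
\end{equation}

\section{Best constants in the growth condition}

The first lemma is the test function argument of \cite{HP}, with the constants retained.

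\begin{lem}\label{static}
Let $0\le\eta\in C_c^2(\R^n)$, $J(\eta)=\int_{\{\eta>0\}}(-\Delta\eta)_+^p\,\eta^{1-p}$, and $\xi\in C_c^\infty(\R^n)$. Then
\begin{gather}
\Big(\int\eta f\Big)^{1/p}\le\Big(\int\eta\,S_tf\Big)^{1/p}+\frac tp\,J(\eta)^{1/p},\label{st1}\\
\|\xi\|_{L^p(f)}\le\|\xi\|_{L^p(S_tf)}+t\|\Delta\xi\|_p .\label{st2}
\end{gather}
In particular $p^p\int\eta f\le J(\eta)\Lambda(f)$.
\end{lem}

\begin{proof}
By H\"older's inequality $y=\int\eta\,S_tf$ satisfies $y'\ge-J(\eta)^{1/p}y^m$. This gives \eqref{st1}. For \eqref{st2} test the equation with $\eta_\e=(\xi^2+\e)^{p/2}-\e^{p/2}$. By convexity, $-\Delta\eta_\e\le p(\xi^2+\e)^{(p-1)/2}|\Delta\xi|$. Letting $\e\to0$, we find that $y=\int|\xi|^pS_tf$ satisfies $y'\ge-p\|\Delta\xi\|_p\,y^m$ in distributions. The last assertion follows from \eqref{st1} and Theorem~\ref{main}(i).
\end{proof}

\begin{lem}\label{sep}
Let $2p<n$, $0\le f,g\in C_c^\infty(\R^n)$ and $g_\lambda=\lambda^{-2p}g(\cdot/\lambda)$. Then
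\[
\limsup_{\lambda\to\infty}\Lambda(f+g_\lambda)\le\max(\Lambda(f),\Lambda(g)).
\]
\end{lem}

\begin{proof}
Let $t>t_1>\max(T(f),T(g))$ and $k_\lambda=S_t(f+g_\lambda)$. Since $S_tg_\lambda\equiv0$, the $L^1$ contraction on balls gives $\|k_\lambda\|_1\le\|f\|_1$. Fix $r$. For large $\lambda$ and all $x$,
\[
\Lambda_{B_r(x)}(f+g_\lambda)\le\Lambda(f)+Cr^{2p}\|g_\lambda\|_\infty\le t_1^p .
\]
By Lemma~\ref{dirichlet} and \eqref{loc2}, $\|k_\lambda\|_\infty\le C(t,t_1)r^{-2p}$. As $r$ is arbitrary, $k_\lambda\to0$ in $L^\infty$, and hence in $L^{n/2p}$. By \eqref{bc}, $T(f+g_\lambda)\le t+T(k_\lambda)=t+o(1)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{best}]
We divide the proof into four steps. In Steps 1--3 we assume $2p<n$.

\emph{Step 1: the constant $K_*$.} By scaling let $R_1=1$ and $R_2=R$. Fix a smooth $\eta_0$ with $\eta_0=|x|^{2p-n}$ for $|x|\ge1$ and $\eta_0\ge1$ in $B_1$, and let $\eta=\eta_0\zeta_R^{2p}$. For $1\le|x|\le R$ we have $-\Delta\eta=2mp(n-2p)|x|^{-2}\eta$. The sets $B_1$ and $B_{2R}\setminus B_R$ contribute to $J(\eta)$ amounts independent of $R$. Hence
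\[
J(\eta)\le\omega_n(2mp(n-2p))^p\log R+C .
\]
By Fubini's theorem,
\[
(n-2p)\int_1^R\M_{u_0}(r)\frac{dr}r=\int_{B_R}u_0\big(\max(|x|,1)^{2p-n}-R^{2p-n}\big)\le\int\eta u_0 .
\]
Now Lemma~\ref{static} gives \eqref{log}, which implies $\liminf\M_{u_0}\le K_*T(u_0)^p$. The Barenblatt solution
\[
\left(\frac{2m(n-2p)(T-t)}{|x|^2+(T-t)^{-2/(n-2-nm)}}\right)^p
\]
vanishes at time $T$. Its initial value is smooth and bounded, and satisfies $\lim_{R\to\infty}\M(R)=K_*T^p$. So $K_*$ cannot be lowered.

\emph{Step 2: the constant $K^*$.} By scaling it suffices to bound $\M_{u_0}(1)=u_0(B_1)$, which we may assume positive. Let $g$ be the average over rotations of $u_0\chi_{B_1}/u_0(B_1)$. Then $\Lambda(g)\le\Lambda(u_0)/u_0(B_1)$. Let $\sigma_j$ be smooth radial probability densities supported in $\{1<|x|<1+1/j\}$.

The spherical means of a superharmonic function are nonincreasing. So for $B=B_R$, $R>2$, and $\vp\in\mathcal D_t$ we have $\int\sigma_j\vp(0)\le\int g\vp(0)$. By \eqref{duality}, $S_t^Bg\equiv0$ implies $S_t^B\sigma_j\equiv0$. Thus $\Lambda(\sigma_j)\le\Lambda(g)$, and by lower semicontinuity $\Lambda(\sigma)\le\Lambda(g)$. This is \eqref{sup}. Taking $u_0=\chi_{B_1}$ and using \eqref{bc} shows that $\Lambda(\sigma)<\infty$.

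Now let $0<\e<1/2$ and let $g$ be a mollification of $\sigma$ supported in $\{||x|-1|<\e\}$. Then $0<\Lambda(g)\le\Lambda(\sigma)$. By Lemma~\ref{sep} we can choose inductively $\lambda_1=1$ and $\lambda_{k+1}\ge4\lambda_k$ such that
\[
\Lambda(g_{\lambda_1}+\dots+g_{\lambda_k})<\Lambda(\sigma)+\e\qquad\forall k .
\]
The function $f=\sum_kg_{\lambda_k}$ is smooth and bounded. It satisfies $\Lambda(f)\le\Lambda(\sigma)+\e$ and $\M_f((1+\e)\lambda_k)\ge(1+\e)^{2p-n}$ for all $k$. So $K^*$ cannot be lowered in the condition with the upper limit.

\emph{Step 3: proof of \eqref{yam}.} Here $p=(n+2)/4$. We use the quartic ansatz of King \cite{K}. The function $U=P^{-p}$ solves \eqref{fde} when $P_t=m(P\Delta P-p|\nabla P|^2)$. For $P=a(t)(1+|x|^4)+2b(t)|x|^2$ this reduces to
\[
a'=4mn\,ab,\qquad b'=2m\big((n+2)a^2+(n-2)b^2\big).
\]
Take the orbit through $(a,b)=(1,0)$. On it $a^2-b^2=a^{(n-2)/n}$, so $P>0$, and $b$ increases from $-\infty$ to $\infty$. We take its time interval to be $(0,T_0)$, where
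\[
T_0=\frac1{2mn}\int_1^\infty\frac{da}{a^2\sqrt{1-a^{-(n+2)/n}}}=\frac{\mathrm B(\frac12,\frac n{n+2})}{2(n-2)} .
\]
As $t\to T_0$, $U\to0$ uniformly. Hence $\Lambda(U(t))=(T_0-t)^p$ by Theorem~\ref{main}.

As $t\to0$ we have $a\to\infty$ and $2(a+b)\sim a^{-2/n}$. Since $P=a(|x|^2-1)^2+2(a+b)|x|^2$, it follows that $U(t)\to M_0\sigma$ vaguely and $\int|x|^{2p-n}U(t)\to M_0$, where
\[
M_0=\omega_n\int_{-\infty}^\infty(4as^2+a^{-2/n})^{-p}ds=\frac{\omega_n}2\,\mathrm B\Big(\frac12,\frac n4\Big).
\]
Lower semicontinuity gives $M_0\Lambda(\sigma)\le T_0^p$. On the other hand, by scaling, $\Lambda$ takes the value $r^{2p-n}\Lambda(\sigma)$ on the uniform probability measure of $\partial B_r$. The radial function $U(t)$ is a superposition of these measures, so
\[
\Lambda(U(t))\le\Lambda(\sigma)\int|x|^{2p-n}U(t).
\]
Letting $t\to0$ gives $T_0^p\le M_0\Lambda(\sigma)$. Thus $K^*=M_0/T_0^p$, which is \eqref{yam}.

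\emph{Step 4: the case $2p=n$.} Let $\eta=\vartheta(L^{-1}\log|x|)^{2p}$, where $L\ge1$ and $\vartheta$ is a smooth cut-off equal to $1$ on $(-\infty,1]$ and to $0$ on $[2,\infty)$. Then $J(\eta)\le CL^{1-p}$. Letting $L\to\infty$ in Lemma~\ref{static} gives $\Lambda(u_0)=\infty$ if $u_0\not\equiv0$.
\end{proof}

\section{Asymptotic behaviour of solutions}

We will deduce Theorem~\ref{asym} from a characterisation of continuous dependence on the initial value. We call a sequence $(f_j)$ of initial values \emph{uniformly regular} if for every ball $B$ and every $\e>0$ there is $N$ such that for all large $j$,
\begin{equation}\label{ur}
\|\xi\|_{L^p(f_j)}\le\e\|\Delta\xi\|_p+N\|\xi\|_p\qquad\forall\xi\in C_c^\infty(B).
\end{equation}

\begin{lem}\label{compact}
If $(f_j)$ is uniformly regular and $f_j\to f\in L^1_{loc}$ in distributions, then $[f_j-f]_B\to0$ and $\langle f_j-f\rangle_B\to0$ for every ball $B$.
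\end{lem}

\begin{proof}
Since $f_j\ge0$, the convergence is vague, and $f$ also satisfies \eqref{ur}. Let $\xi\in C_c^\infty(B)$ with $\|\Delta\xi\|_p\le1$, and let $\xi_\delta$ be its mollification. Then $\|\xi-\xi_\delta\|_p\le C\delta$ and $\|\Delta(\xi-\xi_\delta)\|_p\le2$. Apply \eqref{ur} on a larger ball. Given $\e$, we can fix $\delta$ independent of $\xi$ so that $\xi-\xi_\delta$ has norm at most $3\e$ in $L^p(f)$ and in $L^p(f_j)$ for large $j$. The norms of $\xi$ in these spaces, and the local masses of $f_j$, are bounded independently of $\e$.

So replacing $\xi$ by $\xi_\delta$ changes $\int(f_j-f)|\xi|^p$ and $\int(f_j-f)\xi$ by at most $C\e$. For fixed $\delta$ the functions $\xi_\delta$ are uniformly bounded, equicontinuous and supported in a fixed ball. Hence the modified integrals tend to $0$ uniformly in $\xi$.
\end{proof}

\begin{thm}\label{cont}
Suppose that $u(t)=S_tf$ is a positive classical solution in $\R^n\times(0,T)$. Let $0\le f_j\in L^1_{loc}$ and $u_j(t)=S_tf_j$.
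\begin{enumerate}
\item[(i)] $u_j(t)\to u(t)$ in $L^1_{loc}$ for every $t\in(0,T)$ if and only if $\langle f_j-f\rangle_B\to0$ for every ball $B$.
\item[(ii)] $u_j\to u$ locally uniformly in $\R^n\times(0,T)$ if and only if $[f_j-f]_B\to0$ for every ball $B$.
\end{enumerate}
\end{thm}

\begin{proof}
\emph{Necessity in (i).} Fix $t_0<T$. By \eqref{st1} applied between the times $s$ and $t_0$, $\int_Bu_j(s)$ is bounded uniformly in $j$ and $s\le t_0$. Thus $u_j(s)^m$ is bounded in $L^{1/m}(B)$. For $t\le t_0$ the identity
\[
\int(f_j-f)\xi=\int(u_j(t)-u(t))\xi-\int_0^t\!\!\int(u_j^m-u^m)\Delta\xi
\]
gives $\limsup_j\langle f_j-f\rangle_B\le Ct$. Let $t\to0$.

\emph{Sufficiency in (i).} The $f_j$ converge to $f$ in distributions and have locally bounded masses. Fix $0\le\nu\in C_c^\infty(\R^n)$, $\nu\not\equiv0$, and take $B=B_R$ with $\operatorname{supp}\nu\subset B_{R/8}$. Let $\chi\in C_c^\infty(B)$ satisfy $0\le\chi\le1$ and $\chi=1$ in $B_{R/2}$. Let $0<s<t$, and let $(g,\tilde g)$ be either $(\chi f,\chi f_j)$ or $(\chi f_j,\chi f)$.

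Choose $\vp\in\mathcal D_t$ which attains the supremum \eqref{duality} for $g$ up to an error $\delta\le1$. Since $Y_g\ge0$, we have $E_t(\vp)\le\|g\|_1\|\phi\|_\infty+1\le C$. Put $\bar\vp=s^{-1}\int_0^s\vp(r)\,dr$. Then $\vp(0)\le\bar\vp\le\phi$. By H\"older's inequality in time and $\int_0^s\vp_r\,dr\le\phi$,
\[
\|\Delta\bar\vp\|_p^p\le Cs^{-p}\|\phi\|_\infty^{p-1}E_t(\vp).
\]
By the $W^{2,p}$ estimate for the Dirichlet problem, $\|\chi\bar\vp\|_\infty+\|\Delta(\chi\bar\vp)\|_p\le C_s$, with $C_s$ independent of $j$ and $\delta$.

For $0<r<s$ the function $\vp(\cdot,r+\cdot)$ belongs to $\mathcal D_{t-r}$. Since $Y_{\tilde g}$ is nonincreasing by \eqref{Y}, \eqref{duality} gives $Y_{\tilde g}(t-s)\ge\int\tilde g\vp(r)-E_t(\vp)$. Averaging in $r$ and then letting $\delta\to0$, we obtain
\[
Y_{\tilde g}(t-s)\ge Y_g(t)-C_s\langle f_j-f\rangle_B .
\]
Using both choices of $(g,\tilde g)$,
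\[
Y_{\chi f}(t+s)-o(1)\le Y_{\chi f_j}(t)\le Y_{\chi f}(t-s)+o(1)\qquad\text{as }j\to\infty .
\]
As $Y_{\chi f}$ is continuous, $Y_{\chi f_j}(t)\to Y_{\chi f}(t)$. By \eqref{Y} and \eqref{loc1},
\[
\limsup_{j\to\infty}\Big|\int_0^t\!\!\int\nu\,(u_j^m-u^m)\Big|\le Ct^pR^{2-2p}\int\nu .
\]
Letting $R\to\infty$, we see that the left side is zero.

It follows that $u_j^m\to u^m$ vaguely in space and time. Also $u_j(t)=f_j+\Delta\int_0^tu_j^m\to u(t)$ vaguely for each $t$, and by \eqref{hp1} the local masses are bounded, locally uniformly in $t$. Since $u$ is continuous and positive, for $0\le\eta\in C_c(\R^n\times(0,T))$ we get
\[
\iint\eta\,\big(u^m+mu^{m-1}(u_j-u)-u_j^m\big)\to0 .
\]
By strict concavity the expression in parentheses is nonnegative. On the support of $\eta$ it is at least $c_\e|u_j-u|$ wherever $|u_j-u|\ge\e$. Hence $u_j\to u$ in $L^1_{loc}(\R^n\times(0,T))$. Finally, by \eqref{ab}, $u_j(t)$ lies between the averages of $(t/s)^pu_j(s)$ over $s\in(t,t+\e)$ and over $s\in(t-\e,t)$. Letting $j\to\infty$ and then $\e\to0$ gives convergence at each time.

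\emph{Necessity in (ii).} By \eqref{st2} with $t=\e$, $(f_j)$ is uniformly regular. By (i), $f_j\to f$ in distributions. Apply Lemma~\ref{compact}.

\emph{Sufficiency in (ii).} By \eqref{st2}, $f$ satisfies \eqref{ur}. Since $[f_j-f]_B\to0$, $(f_j)$ is uniformly regular and has locally bounded masses. Every nonnegative function in $C_c(B)$ is a uniform limit of functions $|\xi|^p$ with $\xi\in C_c^\infty(B)$, so $f_j\to f$ vaguely. By Lemma~\ref{compact} and (i), $u_j(t)\to u(t)$ in $L^1_{loc}$.

Fix $R$ and $0<t_1<t_2<T$. For $\xi\in C_c^\infty(B_{2r}(x))$ we have $\|\xi\|_p\le Cr^2\|\Delta\xi\|_p$. So by \eqref{ur} and Lemma~\ref{trace} there is $r>0$ such that
\[
\Lambda_{B_r(x)}(f_j)\le(t_1/2)^p\qquad\text{for all }x\in B_{2R}\text{ and all large }j .
\]
By Lemma~\ref{dirichlet} and \eqref{loc2}, these $u_j$ are uniformly bounded in $B_{2R}\times[t_1,t_2]$. By Lemma~\ref{pos}(a) at time $t_2$ and \eqref{ab}, they have a uniform positive lower bound in $B_R\times[t_1,t_2]$ for large $j$. They are therefore smooth in the interior, with uniform estimates \cite{LSU}, and the convergence is locally uniform.
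\end{proof}

\begin{proof}[Proof of Theorem~\ref{asym}]
Fix $\ell>n/(2p)$ with $q\ell<n$. Then $|x|^{-q}\in L^\ell_{loc}$. By Theorems~\ref{main} and~\ref{best}, $\psi$ is a global positive classical solution. Let $f_\lambda=\lambda^qu_0(\lambda\,\cdot)$ and $h_\lambda=\lambda^qh(\lambda\,\cdot)=f_\lambda-A|x|^{-q}$. By scaling,
\[
(S_sf_\lambda)(x)=s^{-\alpha}v(s^{-\beta}x,\lambda^{1/\beta}s),\qquad\psi(x,s)=s^{-\alpha}\psi(s^{-\beta}x,1).
\]
So the convergence of $v$ in (a) or (b) is equivalent to the convergence of $S_sf_\lambda$ to $\psi$, as $\lambda\to\infty$, in the sense of part (i) or (ii) of Theorem~\ref{cont} respectively. Moreover
\[
\langle h_\lambda\rangle_{B_R}\le C_R\langle h_{\lambda R}\rangle_{B_1},\qquad[h_\lambda]_{B_R}=\lambda^{q-2p}[h]_{B_{\lambda R}} .
\]
This proves (a) and (b).

For (c), take any $x_j\in\R^n$ and $t_j\to\infty$. Put $d_j=|x_j|+t_j^\beta$, $\rho_j=\rho(x_j,t_j)$, and
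\[
(\mathcal R_jw)(y,s)=d_j^q\,w(x_j+\rho_jy,t_js).
\]
Since $\rho_j^2=t_jd_j^{q(1-m)}$, $\mathcal R_j$ maps solutions to solutions. On initial values,
\begin{equation}\label{Rj}
[\mathcal R_jh]_{B_R}=t_j^{-p}[h]_{B_{R\rho_j}(x_j)} .
\end{equation}
We have $|x_j|/d_j+(\rho_j/d_j)^{2\beta}=1$. Passing to a subsequence, $x_j/d_j\to e$ and $\rho_j/d_j\to\kappa$, with $|e|+\kappa^{2\beta}=1$. Then
\[
\mathcal R_j(A|x|^{-q})\to F(y)=A|e+\kappa y|^{-q}\quad\text{in }L^\ell_{loc}.
\]
The solution $\Psi(s)=S_sF$ is either a positive constant or a rescaled translate of $\psi$. By \eqref{sob} and Theorem~\ref{cont}, $\mathcal R_j\psi\to\Psi$ locally uniformly for $s>0$. Using the theorem again,
\begin{equation}\label{equiv}
\frac{\mathcal R_ju}{\mathcal R_j\psi}\to1\text{ locally uniformly for }s>0\iff[\mathcal R_jh]_{B_R}\to0\quad\forall R>0 .
\end{equation}

If $u/\psi\to1$ uniformly on $\R^n$, the left side of \eqref{equiv} holds. Then $t_j^{-p}[h]_{B_{\rho_j}(x_j)}\to0$ by \eqref{Rj}. Conversely assume the condition in (c). For $L\ge1$ we have $\rho(x,Lt)\ge L^{\min(1/2,\beta)}\rho(x,t)$, so by \eqref{Rj} the right side of \eqref{equiv} holds. Then $u(t_j)/\psi(t_j)\to1$ uniformly on $B_{\rho_j}(x_j)$. In both directions the conclusion holds along a subsequence of an arbitrary sequence $(x_j,t_j)$, and (c) follows.
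\end{proof}

\begin{proof}[Proof of Corollary~\ref{examples}]
(i) Let $\ell$ be as in the last proof. The functions $|e+\kappa y|^{-q}$ with $|e|+\kappa^{2\beta}=1$ are bounded in $L^\ell(B_1)$. So \eqref{sob} and \eqref{Rj} give
\[
\sup_x[h]_{B_{\rho(x,t)}(x)}\le C\e t^p+C\|k_\e\|_{L^{n/2p}(\R^n)},
\]
and Theorem~\ref{asym}(c) applies. In \cite[Theorem 1.3]{Hs} it is assumed that $u_0$ is the sum of a function in $L^\ell_{loc}$ asymptotic to $A|x|^{-q}$ and a function in $L^1\cap L^\ell$, for some $\ell>n/(2p)$. Since $L^1\cap L^\ell\subset L^{n/2p}$, the hypothesis of (i) then holds.

(ii) The functions $f_\lambda$, $\lambda\ge1$, are bounded in $L^\ell_{loc}$. Since $\ell>n/(2p)$, the embedding of $W_0^{2,p}(B)$ in $L^{p\ell/(\ell-1)}(B)$ is compact. So every sequence $f_{\lambda_j}$ is uniformly regular. Sufficiency now follows from Lemma~\ref{compact} and Theorem~\ref{cont}(ii), and necessity from Theorem~\ref{cont}(i).
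\end{proof}

\end{document}
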